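# An elementary proof of the near-harmonic maximin share bound under item-level upgrades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Teh showed that the best maximin share guarantee for online fair division with item-level upgrades is strictly below $1/H_n$ for $n\ge3$, yet within $\exp(-c(\log n)^{3/2})$ of it for large $n$. Their lower bound combines an integral estimate, a fifth-order finite-difference estimate and a Vinogradov-type bound on exponential sums. We replace all three by one short pigeonhole argument, which also gives a smaller error term. We prove the strict upper bound with a single adversary for all $n\ge3$. A supplement shows that the true gap is $\exp(-n^{1-o(1)})$.

## 1. Introduction

### The model

Goods $g_1,g_2,\dots$ arrive one at a time and are divided among $n$ agents with nonnegative additive valuations $v_1,\dots,v_n$. The values of a good are revealed when it arrives, and the number of goods is unknown. After each arrival, a deterministic algorithm allocates all goods seen so far.

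The algorithm has *item-level upgrade recourse* if, at every update and for every agent $i$, there is an injection $\phi$ from her old bundle to her new bundle with $v_i(\phi(g))\ge v_i(g)$.

An agent's *maximin share* (MMS) is the maximum, over partitions of the current goods into $n$ bundles, of her value for the worst bundle. An algorithm *guarantees* $\alpha$ if, after every arrival, every agent has at least $\alpha$ times her MMS. Let $\alpha_n$ be the supremum of the factors that can be guaranteed with item-level upgrade recourse, with full use of the revealed values. Let $H_n=\sum_{r=1}^n1/r$.

A *picking sequence* assigns each turn $1,2,\dots$ to an agent. The associated *insertion* algorithm stores one good at each turn, and an agent's bundle consists of the goods at her turns. When $g_m$ arrives, it becomes the *spare* good. Each of the turns $1,\dots,m-1$, in order, swaps its good with the spare if its owner prefers the spare, with ties broken by a fixed order on the goods. The last spare goes to turn $m$.

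### Previous results

Amanatidis, Birmpas and Markakis [1] showed that an offline algorithm that sees only rankings cannot guarantee more than $1/H_n$. Halpern and Shah [3] achieved $1/(2H_n)$ by giving deadlines to picking turns. Huang and Teh introduced upgrade recourse and proved the following.

> **Theorem (Huang and Teh [5, Theorem 3.3]).** There is $c>0$ such that, for all sufficiently large $n$, insertion with a fixed picking sequence guarantees $1/H_n-\exp(-c(\log n)^{3/2})$. Conversely, $\alpha_n<1/H_n$ for every $n\ge3$.

Their explicit upper bound gives $1/H_n-\alpha_n\ge e^{-O(n)}$. I know of no other proof of this theorem and no improvement of it.

### What is new

We give a simpler proof of a stronger statement.

**Theorem 1.** *Let $Y=\exp\exp\big((\log n)^{1/5}\big)$.*

*(a) For all sufficiently large $n$, insertion with a fixed picking sequence guarantees $1/H_n-n/Y$.*

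*(b) For every $n\ge3$, we have $\alpha_n<1/H_n$.*

Since $\log Y$ grows faster than every power of $\log n$, this implies the theorem of Huang and Teh with any $c>0$, and with any fixed exponent in place of $3/2$.

There are two simplifications.

- **Lower bound.** The difficulty is to show that the numbers $y/r$, for $r\le n$, cannot mostly be close to integers. In [5] this is done by an integral estimate for $y\le n^2/54$, by fifth differences for $y$ up to order $n^6$, and by Vinogradov's method, quoted from [6, Lemma 4.1], beyond that. Lemma 3 below replaces all three arguments. It uses divisibility and counting, and no exponential sums.
- **Upper bound.** The proof in [5] analyzes two ways of completing an instance, and it treats $n=3$ and $n=4$ separately through their exact factors. We use one completion and one inequality for all $n\ge3$.

The picking sequence is that of [5], which builds on [1, 3]. The monotonicity behind insertion is from [2]. The first phase of our adversary, the use of small final goods, the congruence in Section 4.2, and the observation that strictly decreasing values prevent reassignment also come from [5]. We prove everything that we use from these sources.

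The proof of Theorem 1 occupies Sections 2–4. Section 5, which is not needed for it, takes the same idea further.

**Theorem 2.** *As $n\to\infty$, we have $1/H_n-\alpha_n=\exp(-n^{1-o(1)})$. The same holds for the optimal guarantee of insertion with a fixed picking sequence.*

As in [5], "sufficiently large" means far beyond any practical $n$. We do not revisit the other results of [5], on exact factors for $n\le33$, bundle-level upgrades and predictions.

### Notation and tools

Write $\|z\|$ for the distance from $z$ to the nearest integer, and $z_+=\max(z,0)$. Logarithms are natural unless marked, $p$ denotes a prime, and $f\asymp g$ means that $f/g$ lies between two positive constants. The only outside facts used are three elementary textbook results [4, Chapter XXII].

- **Chebyshev.** For $u\ge2$, we have $\log\operatorname{lcm}(1,\dots,u)\asymp u$, and the number of primes up to $u$ is $\asymp u/\log u$.
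- **Mertens.** $\sum_{p\le u}1/p=\log\log u+\text{const}+o(1)$.
- **Bertrand.** For every integer $u\ge2$, there is a prime strictly between $u$ and $2u$.

## 2. The key lemma

**Lemma 3.** *If $n$ is sufficiently large and $y$ is real with $n/4\le y\le Y$, then*
$$\sum_{r=1}^n\Big\|\frac yr\Big\|>\frac{2n}{\log n}.$$

The idea is that a small sum forces the integer nearest to $y/d$ to be divisible by every small number, for most $d$. The multiples of the various $d$ nearest to $y$ then take few distinct values. One of these values must have many divisors, so $y$ is large.

*Proof.* Put $L=\log n$. We assume that
$$y\ge n/4\qquad\text{and}\qquad\sum_{r=1}^n\|y/r\|\le 2n/L,\tag{1}$$
and show that $y>Y$.

Let $a_d$ be an integer nearest to $y/d$. If $u\nmid a_d$, then $y/d$ is at distance at least $1/2$ from every multiple of $u$, so $\|y/(du)\|\ge1/(2u)$. For a fixed $u$, (1) allows at most $4un/L$ such integers $d\le n/u$. Hence, for any positive integer $U$,
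$$\#\{d\le G: M\nmid a_d\}\le\frac{4U^2n}{L},\qquad\text{where } G=\lfloor n/U\rfloor,\quad M=\operatorname{lcm}(1,\dots,U).\tag{2}$$
Take $U=\lfloor L^{1/4}\rfloor$. Then the bound in (2) is $o(G)$. Also $\log M\asymp L^{1/4}$, so $M\le G$.

The average number of prime factors of an integer $d\le G$, counted with multiplicity, is at most
$$\sum_{p\le n}\Big(\frac1p+\frac1{p^2}+\cdots\Big)=\log L+O(1).$$
So at least half of these integers have at most $h=\lceil3\log L\rceil$ prime factors. By (2), at least $G/3$ of them have at most $h$ prime factors and also satisfy $M\mid a_d$.

For each such $d$, the number $da_d$ is a multiple of $M$ within $G/2$ of $y$. There are at most $G/M+1\le2G/M$ such multiples. One of them, say $N$, therefore arises from at least $M/6$ values of $d$. Since $G/2<n/4\le y$, we have $0<N<2y$.

Each of these values of $d$ divides $N$, so it is a product of $h$ factors, each equal to $1$ or to a prime divisor of $N$. As $N$ has at most $\log_2N$ prime divisors,
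$$M/6\le(1+\log_2N)^h\le\big(\log_2(4y)\big)^h.$$
Thus $\log\log_2(4y)\ge\log(M/6)/h\asymp L^{1/4}/\log L$. For large $n$ this gives $\log\log y>L^{1/5}$, that is, $y>Y$. ∎

## 3. Proof of Theorem 1(a)

Define $\alpha$ by $1/\alpha=H_n+n/Y$. Then $\alpha\ge1/H_n-n/Y$, and $\alpha\le1/\log n\le1/4$ for large $n$. We construct a picking sequence for which insertion guarantees $\alpha$.

### 3.1 Rounding

We claim that, for all real $y\ge0$,
$$S(y):=\sum_{r=1}^n\Big\lfloor\alpha+\frac yr\Big\rfloor\le\frac y\alpha.\tag{3}$$

If $y<n/4$, every nonzero term has $r\le2y\le n/2$. Since $H_n-H_{\lfloor n/2\rfloor}\ge1/2\ge2\alpha$, we get $S(y)\le2\alpha y+yH_{\lfloor n/2\rfloor}\le yH_n$.

If $y>Y$, dropping the floors gives $S(y)\le n+yH_n\le y(n/Y+H_n)$.

Otherwise put $e_r=y/r-\lfloor\alpha+y/r\rfloor$. Since $e_r\ge-\alpha$, we have $\|y/r\|\le|e_r|\le e_r+2\alpha$. Lemma 3 gives
$$yH_n-S(y)=\sum_re_r\ge\sum_r\|y/r\|-2\alpha n>0.$$
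In each case (3) follows.

### 3.2 The sequence

Give agent $r\in\{1,\dots,n\}$ the quota
$$q_r(t)=\Big\lceil\frac\alpha r\,(t-n+r)_+\Big\rceil$$
for the first $t$ turns. The quotas sum to at most $t$. Indeed, if $t\le n$, then exactly $t$ quotas equal $1$ and the rest are $0$. If $t=n+x$ with $x>0$, their sum is at most $n+S(\alpha x)\le n+x$ by (3).

Give the $j$th turn of agent $r$ the deadline $\min\{t:q_r(t)\ge j\}$, and list all turns in order of deadline. At most $t$ turns have deadline at most $t$, so they all lie in the first $t$ positions. Hence the number $\tau_r(t)$ of turns of agent $r$ among the first $t$ is at least $q_r(t)$.

### 3.3 Recourse and fairness

Under insertion, each turn keeps its good or exchanges it for one that its owner values at least as much. So insertion has item-level upgrade recourse.

After $m$ arrivals, each turn holds the good it would get if the owners of turns $1,\dots,m$ successively picked their favorite remaining good. This follows by induction on $m$. Before each turn $t<m$, the available goods are those available in the picking run without $g_m$, together with the current spare. The best of them is the better of the turn's old good and the spare, and the other becomes the spare. At turn $m$ only the spare is left.

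Fix an agent $r$. Let $z_1\ge\dots\ge z_m$ be her values for the goods, and put $z_{m+1}=0$. If turn $t$ is hers, it gives her at least $z_t$, because only $t-1$ goods have been taken. By summation by parts, her bundle is worth at least
$$\sum_{t=1}^m\tau_r(t)(z_t-z_{t+1})\ \ge\ \frac\alpha r\sum_{t=1}^m(t-n+r)_+(z_t-z_{t+1})\ =\ \frac\alpha r\sum_{n-r<t\le m}z_t.$$
In any partition into $n$ bundles, at least $r$ bundles avoid her best $n-r$ goods. So her MMS is at most $\frac1r\sum_{n-r<t\le m}z_t$, and she receives at least $\alpha$ times her MMS. ∎

## 4. Proof of Theorem 1(b)

### 4.1 Removing recourse

Call an input *sorted* if each agent's values are positive and nonincreasing in the order of arrival. Suppose that an algorithm with item-level upgrade recourse guarantees $\beta$. Given a sorted input and $\varepsilon>0$, run it on the strictly decreasing values $(1+\varepsilon/j)\,v_i(g_j)$.

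No good ever changes owner. Otherwise, let $g_j$ be the earliest good that does so in some update. Its old owner then holds fewer of $g_1,\dots,g_j$ than before, and no later good can replace any of these, a contradiction.

The perturbation multiplies bundle values by factors in $[1,1+\varepsilon]$. So we obtain an algorithm that never reassigns and guarantees $\beta/(1+\varepsilon)$ on sorted inputs. It therefore suffices to bound the guarantees of such algorithms by a number below $1/H_n$ that depends only on $n$.

### 4.2 Choosing the number of goods

Let $p$ be the largest prime not exceeding $n$. Then $p\ge3$, and $n<2p$ by Bertrand's postulate, so $p$ is coprime to every other $r\le n$. By the Chinese remainder theorem, some positive integer $A\le\operatorname{lcm}(1,\dots,n)$ is divisible by every $r\le n$ other than $p$ and satisfies $p\mid A+1$. Put
$$k_r=\lceil A/r\rceil,\qquad x=\sum_{r=1}^nk_r-1=AH_n+\frac1p-1.$$
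Then
$$x+r-rk_rH_n=\begin{cases}r-1+1/p,&r\ne p,\\ p-1+1/p-H_n,&r=p.\end{cases}\tag{4}$$
These numbers are all positive. Indeed, if $p=3$, then $H_n\le H_4=25/12<7/3$. If $p\ge5$, then $H_n\le H_{p-1}+1\le p/2+1<p-1$. Consequently,
$$b:=\max_{r\le n}\frac{k_r}{1+x/r}<\frac1{H_n}.$$

### 4.3 The adversary

Consider an algorithm that never reassigns and guarantees $\alpha$ on sorted inputs. We show that
$$\alpha\le\frac{n+b}{nH_n+1}.\tag{5}$$
The right side lies strictly between $b$ and $1/H_n$. So (5) proves the theorem, and in proving (5) we may assume $\alpha>b$. Fix a positive integer $Z$ and put $C=x+Z+2n$.

**Phase 1.** Present $n+x$ goods. An agent who holds nothing yet values $g_j$ at $C^{-j}$. Any other agent values it the same as the first good she received.

After $n$ arrivals every MMS is positive, so each agent holds exactly one good. Call the owner of $g_{n-r+1}$ agent $r$, and measure her values in units of that good. She values each of the first $n-r$ goods at $C$ or more, and holds none of them. She values each of the other $x+r$ goods at exactly $1$.

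Let $c_r$ be the number of goods she holds at the end of the phase. Since $\sum_r(c_r-1)=x<\sum_rk_r$, some agent $s$ has
$$c_s\le k_s\le b\,(1+x/s).\tag{6}$$

**Phase 2.** Choose integers $T_r$ with $r\mid x+T_r$, such that $1\le T_s\le n$ and $Z<T_r\le Z+n$ for $r\ne s$. Present $K=\prod_rT_r$ further goods, each worth $T_r/K\le1$ to agent $r$. The whole input is sorted.

Agent $r$ can group the new goods into $T_r$ packets of value $1$. With her $x+r$ goods of value $1$, this gives $x+r+T_r$ units, which split evenly into $r$ bundles. The first $n-r$ goods form the other bundles, each worth at least $C\ge x+r+T_r$. So her MMS is at least $(x+r+T_r)/r$. If she receives a fraction $\lambda_r$ of the new goods, then
$$c_r+\lambda_rT_r\ge\alpha\,\frac{x+r+T_r}{r}.$$
Divide by $T_r$ and sum over $r$. Using $\sum_r\lambda_r=1$, then (6) and $\sum_rc_r=n+x$, we obtain
$$1-\alpha H_n\ \ge\ \sum_{r=1}^n\frac{\alpha(1+x/r)-c_r}{T_r}\ \ge\ \frac{\alpha-b}{n}-\frac{n+x}{Z}.$$
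Neither $b$ nor $x$ depends on $Z$. Letting $Z\to\infty$ gives (5). ∎

This completes the proof of Theorem 1.

## 5. Supplement: proof of Theorem 2

### 5.1 The gap is at least $e^{-O(n)}$

This bound is known from [5], and it also follows from Section 4. Let $D=\operatorname{lcm}(1,\dots,n)=e^{O(n)}$. The positive numbers in (4) are integer multiples of $1/D$, so $1-bH_n\ge1/(D(x+n))$. Since $x\le DH_n$, (5) gives
$$\frac1{H_n}-\alpha_n\ge\frac{1-bH_n}{H_n(nH_n+1)}\ge e^{-O(n)}.$$

### 5.2 Fixed sequences achieve a gap of $\exp(-n^{1-o(1)})$

Fix $\eta\in(0,1/4)$. We show that (1) implies $y>\exp(n^{1-2\eta})$ for large $n$. Lemma 3 and Section 3 then hold with $Y=\exp(n^{1-2\eta})$. This gives a gap of at most $n\exp(-n^{1-2\eta})$, which suffices because $\eta$ is arbitrary.

Put $\ell=\log L$ and use (2) with $U=\lceil\ell^2\rceil$. Then $\log M\asymp\ell^2$, so $M>L^2$. Call $r\le G$ *good* if $M\mid a_r$, and *bad* otherwise. By (2), there are $O(n\ell^4/L)$ bad integers. Let $P$ be the set of primes up to $L^2$, so that $|P|\asymp L^2/\ell$, and let $F=\lfloor G/L^2\rfloor$. Call $d\le F$ *typical* if $dp$ is good for at least two thirds of the primes $p\in P$.

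**All but $o(F)$ integers $d\le F$ are typical.** Let $\omega(r)$ be the number of distinct prime factors of $r$. Expanding the square gives the standard bound
$$\sum_{r\le n}\omega(r)^2\le n\Big(\sum_{p\le n}\frac1p\Big)^2+n\sum_{p\le n}\frac1p=O(n\ell^2).$$
The number of pairs $(d,p)$ with $d\le F$, $p\in P$ and $dp$ bad is at most $\sum_{r\text{ bad}}\omega(r)$. By Cauchy–Schwarz, this is $O(n\ell^3/\sqrt L)$. That is $o(F|P|)$, since $F|P|\asymp n/\ell^3$. Each $d$ that is not typical contributes at least $|P|/3$ such pairs, which proves the claim.

**All typical $d$ divide one integer.** Fix a typical $d$. For each $p\in P$ with $dp$ good, the number $dp\,a_{dp}$ is a multiple of $dM$ within $dL^2/2<dM/2$ of $y$. So these numbers have a common value $N_d$. It is divisible by $d$ and by at least two thirds of the primes in $P$, and $|N_d-y|\le G/2$.

If $d$ and $d'$ are typical, then $N_d-N_{d'}$ is divisible by at least $|P|/3$ distinct primes. Their product is at least $2^{|P|/3}>n$, while $|N_d-N_{d'}|\le G\le n$. Hence all the $N_d$ equal one integer $N$. As before, $0<N<2y$.

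**This integer is large.** Let $Q$ be the set of primes in $(F^{1-\eta},F]$. Each $p\in Q$ has at least $F/(2p)$ positive multiples up to $F$, and these sets of multiples are disjoint. If $p\nmid N$, none of its multiples is typical. Therefore
$$\sum_{p\in Q,\ p\nmid N}\frac1p=o(1).$$
By Mertens' estimate, $\sum_{p\in Q}1/p\to-\log(1-\eta)>\eta$. So for large $n$, the reciprocals of the primes in $Q$ that divide $N$ sum to at least $\eta$. Hence $N$ has at least $\eta F^{1-\eta}$ distinct prime factors, and
$$2y>N\ge2^{\eta F^{1-\eta}}.$$
Since $F=n^{1-o(1)}$, it follows that $y>\exp(n^{1-2\eta})$ for large $n$. ∎

Insertion uses only rankings. So Theorem 2 also shows that knowing the cardinal values improves the optimal factor by at most $\exp(-n^{1-o(1)})$.
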